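# Empirical Likelihood for Doubly Truncated Lifetime Data without Positivity

Claude

*Autonomous unpublished manuscript*

## Abstract

The Efron–Petrosian estimator is the nonparametric maximum likelihood estimator of a lifetime distribution $F$ under double truncation. Its large sample theory has relied on the sampling probability $G$ being bounded away from zero, which can fail even in simple interval sampling. We remove this assumption. We require connectedness, which is necessary for identifiability, and square integrability of the density of the data relative to the product of its marginals. The second condition is automatic, for instance, when lifetimes are bounded and the observation windows have a minimum length. The estimator is then consistent, and $\int\xi\,dF$ is estimated efficiently whenever its information bound is finite. Estimated influence values give an empirical likelihood (EL) ratio with a standard $\chi^2_1$ limit. This limit persists for infinite variances in the domain of attraction of the normal law, which is also the exact range of validity of the Studentized statistic. The same argument gives a central limit theorem for empirical entropic transport plans with unbounded costs and supports.

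*AMS subject classifications.* Primary 62N02, 62G20; Secondary 49Q22.

## 1. Introduction

Let $X^*$ be a lifetime with distribution $F$. Let $Y^*=(U^*,V^*)$ be an independent observation window with distribution $H$, whose endpoints may be infinite. The pair is recorded only if $U^*\le X^*\le V^*$. For $y=(u,v)$ put $w(x,y)=I[u\le x\le v]$ and
$$G(x)=\int w(x,y)\,dH(y),\qquad L(y)=\int w(x,y)\,dF(x),\qquad \alpha=\int G\,dF. \tag{1.1}$$
We assume $G>0$ almost everywhere with respect to $F$. No continuity is assumed. From $n$ i.i.d. recorded pairs $(X_i,Y_i)$ we want confidence intervals for a parameter $\theta_0$ defined by $\int g(x,\theta_0)\,dF(x)=0$. Write $\xi=g(\cdot,\theta_0)$.

The estimator $F_n$ of Efron and Petrosian (1999) puts mass $m_i$ at $X_i$, where the positive probability vector $(m_i)$ maximizes
$$\prod_{j=1}^n \frac{m_j}{\sum_i m_i\,w(X_i,Y_j)}. \tag{1.2}$$
There is no closed form, and a maximizer need not exist (Xiao and Hudgens, 2019). Asymptotic properties were studied by Shen (2010) and by de Uña-Álvarez and Van Keilegom (2021). The latter paper, which is the closest to ours, represents $\int\xi\,dF_n$ as an i.i.d. sum when the sampling probabilities stay away from zero. Intervals are usually computed by the bootstrap (Moreira and de Uña-Álvarez, 2010) or from an estimated information matrix (Emura, Konno and Michimae, 2015).

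Under one-sided truncation $F_n$ is a product-limit estimator, and positivity is not needed. Woodroofe (1985) and Stute and Wang (2008) work instead with $\int dF/G<\infty$ and, for integrals, with
$$\int \frac{\xi^2}{G}\,dF<\infty. \tag{1.3}$$
Their proofs use the product formula. We know of no corresponding limit theorem under double truncation that lets $G$ approach zero. This is the problem solved here.

Our starting point is the treatment of right censoring by He, Liang, Shen and Yang (2012). They add correction terms to inverse probability weighted summands. The corrections sum to zero exactly, so the estimate is unchanged, but each summand becomes an estimated influence value. A truncation argument shows that these values are consistent in mean square under a second moment condition alone. The EL ratio then needs no scale factor.

Their corrections are explicit hazard integrals, which are not available for (1.2). We obtain corrections from the fact that maximizing (1.2) amounts to scaling a random matrix to be doubly stochastic. The row and column constraints supply terms that sum to zero. In place of truncating the time axis, we truncate the singular value expansion of a kernel.

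The same scaling problem defines the empirical entropic transport plan. Harchaoui, Liu and Pal (2024) proved a central limit theorem for a related estimator under square integrability and spectral gap conditions. They conjectured the same limit for the entropic plan. This has been confirmed for compact supports and smooth costs (González-Sanz, Loubes and Niles-Weed, 2022; see also Goldfeld et al., 2024) and for bounded costs (González-Sanz and Hundrieser, 2023). Countable spaces are treated by Hundrieser, Klatt and Munk (2024). We prove it on arbitrary spaces, for possibly unbounded costs, whenever the plan has a square integrable density.

Several tools are borrowed. Rigollet and Stromme (2025) and González-Sanz and Hundrieser (2023) analyse the scaling equations in an empirical $L^2$ norm, using boundedness of the cost. Finite rank approximation of kernel matrices follows Koltchinskii and Giné (2000). Connectedness plays the role it has in Gill, Vardi and Wellner (1988). The new step is that square integrability alone turns $L^2$ control of the scaling factors into uniform control.

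Section 2 gives the assumptions and the two examples. Section 3 derives the influence functions, and Section 4 the EL intervals. Section 5 works out an interval sampling model. The remaining proofs are in the Appendix.

## 2. Preliminaries, Assumptions and Examples

Let $\mu,\nu$ be probability measures on measurable spaces. Let $\pi$ be a coupling of them with density $\rho$ relative to $\mu\otimes\nu$. The pairs $(X_i,Y_i)$ are i.i.d., with law either $\pi$ (the *paired design*) or $\mu\otimes\nu$ (the *independent design*). The empirical marginals are $\mu_n,\nu_n$. For any kernel $d$ write $d_{ij}=d(X_i,Y_j)$.

A *scaling* is a pair of positive vectors $(a,b)$ such that every row and every column of
$$\hat\rho_{ij}=a_i\,\rho_{ij}\,b_j \tag{2.1}$$
has average one. In both examples below, $\rho$ is known up to a factor in $x$ and a factor in $y$, so $\hat\rho$ can be computed from the data. Our assumptions are the following.

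**(A1)** $\rho\in L^2(\mu\otimes\nu)$.

**(A2)** If $I_A(x)=I_B(y)$ for $\pi$-almost every $(x,y)$, then $\mu(A)\in\{0,1\}$.

Put $k=\rho-1$. On $\mathcal H=L^2(\mu)\times L^2(\nu)$ define the self-adjoint operator
$$K(f_1,f_2)=\Big(\int k(\cdot,y)f_2(y)\,d\nu(y),\ \int k(x,\cdot)f_1(x)\,d\mu(x)\Big).$$
Both components of $Kf$ have mean zero.

**Lemma 2.1.** *Under (A1) and (A2), $\kappa:=\|K\|<1$.*

*Proof.* By (A1), $K$ is compact. If $\kappa>0$, there are therefore functions $e,\tilde e$ with mean zero and variance one such that $E_\pi e(X)\tilde e(Y)=\kappa$. Hence $\kappa\le1$. Equality would force $e(X)=\tilde e(Y)$ almost surely, and a suitable set $\{e\le t\}$ would violate (A2). $\square$

We identify a pair $f=(f_1,f_2)$ with the vector of its $2n$ values $f_1(X_i)$, $f_2(Y_j)$. On such vectors, $\langle f,f'\rangle_n$ is $n^{-1}$ times the Euclidean inner product, $\|\cdot\|_n$ is its norm, and $\|\cdot\|_\infty$ is the maximum norm. The vector of $2n$ ones is $\mathbf 1$. Let $K_n$ be defined like $K$, with $\mu_n,\nu_n$ in place of $\mu,\nu$, and put
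$$r=K_n\mathbf 1,\qquad B_nf=f+K_nf+\tfrac12\langle \mathbf 1,f\rangle_n\mathbf 1. \tag{2.2}$$
Thus $\mathbf 1+r$ lists the row and column averages of $(\rho_{ij})$.

**Example 1 (double truncation).** This is a paired design with
$$d\mu=\frac{G}{\alpha}\,dF,\qquad d\nu=\frac{L}{\alpha}\,dH,\qquad \rho(x,y)=\frac{\alpha\,w(x,y)}{G(x)L(y)}. \tag{2.3}$$
Condition (A2) is necessary for $F$ to be identifiable. If it fails, multiplying $F$ by a constant on $A$ and dividing $H$ by that constant on $B$ leaves $\pi$ unchanged. Condition (A1) is mild, as the next lemma shows.

**Lemma 2.2.** *In Example 1, each of the following implies (A1).*

(a) *$\max\{G(x),L(y)\}\ge c>0$ for $\pi$-almost every $(x,y)$.*

(b) *$\int dF/G<\infty$ and $\int_{L>0}dH/L<\infty$.*

(c) *There is a finite subset of $[-\infty,\infty]$ that meets $\nu$-almost every window.*

Part (a) contains the case $\inf G>0$. Part (c) covers every one-sided truncation model. It also covers every model in which $V^*-U^*\ge\tau>0$ and either $X^*$ or $U^*$ is bounded. It places no restriction on how fast $G$ or $L$ vanishes.

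**Example 2 (entropic transport).** For a cost $c\ge0$ and $\varepsilon>0$, let $\pi$ minimize $\int c\,d\gamma+\varepsilon\,\mathrm{KL}(\gamma\,|\,\mu\otimes\nu)$ over couplings $\gamma$. If $c\in L^1(\mu\otimes\nu)$, then
$$\rho(x,y)=\exp\{(p(x)+q(y)-c(x,y))/\varepsilon\}$$
with integrable $p,q$ (Nutz, 2022). Since $\rho>0$, (A2) holds.

Given a scaling, let $\pi_n$ put mass $\hat\rho_{ij}/n^2$ at $(X_i,Y_j)$. For a coupling $\gamma$ of $\mu_n$ and $\nu_n$, the empirical objective equals $\varepsilon\,\mathrm{KL}(\gamma\,|\,\pi_n)$ plus a constant. Thus $\pi_n$ is the empirical entropic plan.

Put $c_1=\int c\,d\nu$ and $c_2=\int c\,d\mu$. Jensen's inequality, applied to the two marginal equations, gives
$$\rho(x,y)\le C\exp\{(c_1(x)+c_2(y)-c(x,y))/\varepsilon\}.$$
For $c=|x-y|^2/2$, (A1) therefore holds if $E\exp\{2(X-EX)^\top(Y-EY)/\varepsilon\}<\infty$ for independent $X\sim\mu$ and $Y\sim\nu$. For this cost it also holds for all nondegenerate Gaussian marginals and all $\varepsilon$. In that case $\pi$ is a nondegenerate Gaussian law (Janati et al., 2020), and $\|\rho\|^2=\prod_l(1-r_l^2)^{-1}$, where the $r_l$ are its canonical correlations.

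## 3. Influence Functions of $F_n$ and $\pi_n$

The following lemma is proved in the Appendix. Let $M_n$ be the largest of the $2n$ numbers $(n^{-1}\sum_jk_{ij}^2)^{1/2}$ and $(n^{-1}\sum_ik_{ij}^2)^{1/2}$.

**Lemma 3.1.** *Under (A1) and (A2), the following hold in either design.*

(a) *$\|K_n\|\le\kappa+o_p(1)$, $\ n^{-2}\sum_{i,j}\rho_{ij}^2=O_p(1)$, and $M_n=o_p(\sqrt n)$.*

(b) *$\|r\|_n=O_p(n^{-1/2})$ and $\|r\|_\infty=o_p(1)$.*

(c) *For $f\in\mathcal H$, $\ \|K_nf-Kf\|_n=o_p(1)$ and $\langle f,r\rangle_n=\langle Kf,\mathbf 1\rangle_n+o_p(n^{-1/2})$.*

(d) *For $f=(h,0)$ with $h\in L^1(\mu)\setminus L^2(\mu)$, $\ \|K_nf\|_n=o_p(\|f\|_n)$ and $\langle f,r\rangle_n=o_p(n^{-1/2}\|f\|_n)$.*

Our first theorem shows that (A1) is exactly the condition for root-$n$ convergence of the scaling factors.

**Theorem 3.1.** *Assume (A2).*

(i) *Under (A1), with probability tending to one there is a scaling $(a,b)=\mathbf 1+z$, and it satisfies*
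$$\|z\|_\infty=o_p(1),\qquad \|z\|_n=O_p(n^{-1/2}),\qquad \|B_nz+r\|_n=o_p(n^{-1/2}). \tag{3.1}$$

(ii) *If (A1) fails, then for every $M$ the probability that some scaling satisfies $\sum_i\log^2a_i+\sum_j\log^2b_j\le M^2$ has upper limit at most $23/24$.*

*Proof.* Part (ii) is proved in the Appendix. For (i), let $Q(s)=s^2/(1+s)$ act coordinatewise, and consider the equation
$$B_nz=Q(z)-r. \tag{3.2}$$

Suppose $z$ solves (3.2) with $\|z\|_\infty<1$. Put $(a,b)=\mathbf 1+z$ and $\Delta=(\bar a-\bar b)/2$, where bars denote averages. Since $s-Q(s)=1-1/(1+s)$, equation (3.2) reads
$$\frac1{a_i}=\frac1n\sum_j\rho_{ij}b_j+\Delta,\qquad \frac1{b_j}=\frac1n\sum_ia_i\rho_{ij}-\Delta .$$
Multiply these equations by $a_i$ and $b_j$ respectively, average, and subtract. This gives $\Delta(\bar a+\bar b)=0$. Hence $\Delta=0$, and $(a,b)$ is a scaling.

To solve (3.2), put $\gamma=(1-\kappa)/2$, $\delta=\gamma/8$ and
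$$\epsilon_n=\|r\|_\infty+2(M_n+1)\|r\|_n/\gamma .$$
By Lemma 3.1(a) and (b), $\epsilon_n=o_p(1)$. We may therefore work on the event where $\|K_n\|\le1-\gamma$ and $\epsilon_n\le\delta/2$. There $B_n\ge\gamma I$. The Cauchy–Schwarz inequality gives
$$\|(B_n-I)f\|_\infty\le(M_n+1)\|f\|_n. \tag{3.3}$$

For $|s|\le\delta$ we have $|Q(s)|\le2\delta|s|$ and $|Q'(s)|\le4\delta$. Define
$$\Phi(z)=B_n^{-1}(Q(z)-r),\qquad \mathcal S=\{z:\ \|z\|_n\le2\|r\|_n/\gamma,\ \|z\|_\infty\le\delta\}.$$
For $z\in\mathcal S$,
$$\|\Phi(z)\|_n\le\gamma^{-1}(\|r\|_n+2\delta\|z\|_n)\le2\|r\|_n/\gamma .$$
Since $\Phi(z)=Q(z)-r-(B_n-I)\Phi(z)$, (3.3) now gives
$$\|\Phi(z)\|_\infty\le2\delta\|z\|_\infty+\epsilon_n\le\delta. \tag{3.4}$$
So $\Phi$ maps $\mathcal S$ into itself, with Lipschitz constant at most $4\delta/\gamma=1/2$ in $\|\cdot\|_n$.

Its fixed point $z$ solves (3.2). By (3.4), $\|z\|_\infty\le2\epsilon_n$. Finally, $\|Q(z)\|_n\le2\|z\|_\infty\|z\|_n=o_p(n^{-1/2})$. $\square$

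From now on (A1) and (A2) are in force, and $(a,b)$ is this scaling. Let $\hat K_n$ be $K_n$ with $\hat\rho_{ij}-1$ in place of $k_{ij}$. Since $\max_{i,j}|a_ib_j-1|=o_p(1)$, Lemma 3.1(a) gives
$$\|\hat K_n-K_n\|=o_p(1),\qquad \|\hat K_n\|\le\kappa+o_p(1). \tag{3.5}$$

We turn to Example 1. Let $\xi$ be $F$-integrable with $\int\xi\,dF=0$, and not zero almost everywhere. Put
$$h=\alpha\xi/G,\qquad f=(h,0),\qquad s_n=\|f\|_n .$$
Then $\int h\,d\mu=0$, and (1.3) says that $h\in L^2(\mu)$. Define
$$\psi=\begin{cases}(I+K)^{-1}f&\text{if (1.3) holds},\\ f&\text{otherwise},\end{cases}\qquad W_i=\psi_1(X_i)+\psi_2(Y_i). \tag{3.6}$$
Both components of $\psi$ have mean zero.

Under (1.3) we have $E(W_1\mid X_1)=h(X_1)$ and $E(W_1\mid Y_1)=0$. Also $\psi_1=(I-K_{12}K_{12}^*)^{-1}h$, where $K_{12}:L^2(\nu)\to L^2(\mu)$ has kernel $k$. Hence
$$\sigma^2:=EW_1^2=\int h\psi_1\,d\mu,\qquad \|h\|^2\le\sigma^2\le\frac{\|h\|^2}{1-\kappa^2}. \tag{3.7}$$

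**Theorem 3.2.** *In Example 1 the following hold.*

(i) *With probability tending to one, (1.2) has a unique maximizer. It satisfies*
$$\max_i|nm_iG(X_i)/\alpha-1|=o_p(1).$$
*In particular, $\int\varphi\,dF_n\to\int\varphi\,dF$ in probability for every $F$-integrable $\varphi$.*

(ii) *There is a sequence $C_n\to1$ in probability such that*
$$\int\xi\,dF_n=C_n\Big\{\frac1n\sum_iW_i+o_p(n^{-1/2}s_n)\Big\}. \tag{3.8}$$
*Under (1.3), $\sqrt n\int\xi\,dF_n\to N(0,\sigma^2)$ in distribution.*

(iii) *If $\int dF/G<\infty$, then $\sqrt n(F_n-F)$ converges weakly in $\ell^\infty(\mathbb R)$ to a tight centred Gaussian process.*

*Proof.* (i) The logarithm of (1.2) is concave in $(\log m_i)$ and is unchanged when all $m_i$ are multiplied by a constant. Put $P_{ij}=m_iw_{ij}/\sum_lm_lw_{lj}$. The gradient has entries $1-\sum_jP_{ij}$.

Take $m_i\propto a_i/G(X_i)$. Then $P=\hat\rho/n$ by (2.3), so the gradient vanishes. The Hessian at this point is $-(I-PP^\top)$. By (3.5), with probability tending to one it is negative definite on vectors with sum zero. This proves existence and uniqueness, and
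$$nm_i=\frac{C_n\,a_i\,\alpha}{G(X_i)},\qquad C_n^{-1}=\frac1n\sum_i\frac{a_i\,\alpha}{G(X_i)}. \tag{3.9}$$
Since $\int(\alpha/G)\,d\mu=1$, the remaining claims follow from (3.1) and the law of large numbers.

(ii) By (3.9), $\int\xi\,dF_n=C_n\langle f,\mathbf 1+z\rangle_n$. Apply Lemma 3.1(c) to $\psi$ if (1.3) holds, and Lemma 3.1(d) otherwise. In both cases $\|\psi\|_n=O_p(s_n)$ and
$$\|\psi+K_n\psi-f\|_n=o_p(s_n),\qquad \langle\psi,r\rangle_n=\langle f-\psi,\mathbf 1\rangle_n+o_p(n^{-1/2}s_n). \tag{3.10}$$
Also $\langle\mathbf 1,\psi\rangle_n=o_p(1)$, so $\|B_n\psi-f\|_n=o_p(s_n)$. The symmetry of $B_n$ and (3.1) give
$$\langle f,z\rangle_n=\langle\psi,B_nz\rangle_n+o_p(n^{-1/2}s_n)=-\langle\psi,r\rangle_n+o_p(n^{-1/2}s_n).$$
By (3.10), it follows that $\langle f,\mathbf 1+z\rangle_n=\langle\psi,\mathbf 1\rangle_n+o_p(n^{-1/2}s_n)$. This is (3.8), and the normal limit follows.

(iii) Put $h_t=\alpha\{I[x\le t]-F(t)\}/G$. Then
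$$F_n(t)-F(t)=C_n\{\mu_nh_t+\langle(h_t,0),z\rangle_n\}.$$
Each $h_t$ is a difference of two functions that are monotone in $t$ and bounded by $\alpha/G\in L^2(\mu)$. By bracketing, $\{h_t\}$ is $\mu$-Donsker and $\{(h_t-h_s)^2\}$ is Glivenko–Cantelli. Moreover,
$$\sqrt n\,|\langle(h_t-h_s,0),z\rangle_n|\le\sqrt n\,\|z\|_n\,\{\mu_n(h_t-h_s)^2\}^{1/2}.$$
Both terms of the process are therefore asymptotically equicontinuous for the $L^2(\mu)$ distance. Part (ii) gives the finite-dimensional limits. $\square$

**Remark 3.1.** The scores of the model are the centred functions $\varphi_1(X)+\varphi_2(Y)$. The derivative of $\int\xi\,dF$ along a bounded score is $\int h\varphi_1\,d\mu$. Under (1.3) this equals $E[W_1(\varphi_1+\varphi_2)]$, and $W_1$ lies in the tangent space. So $\sigma^2$ is the information bound. If (1.3) fails, the derivative is unbounded and the bound is infinite. Covariates attached to $X^*$ need no new argument, provided they are independent of the window jointly with $X^*$: they can be included in $x$.

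For Example 2 we need one more lemma. For an array $\varphi_{ij}$, put $\Pi_n\varphi=n^{-2}\sum_{i,j}\rho_{ij}\varphi_{ij}$. Let $R_n\varphi$ list the row and column averages of $(\rho_{ij}\varphi_{ij})$. By the Cauchy–Schwarz inequality,
$$\|R_n\varphi\|_n^2\le2(1+\|r\|_\infty)\,\Pi_n\varphi^2. \tag{3.11}$$
For $\varphi\in L^2(\pi)$ put $R\varphi=(E_\pi[\varphi\mid X],\,E_\pi[\varphi\mid Y])$.

**Lemma 3.2.** *Let $\varphi\in L^2(\pi)$. Then $\Pi_n\varphi^2=O_p(1)$ and $\|R_n\varphi-R\varphi\|_n=o_p(1)$. If $R\varphi=0$, then also $\Pi_n\varphi=o_p(n^{-1/2})$.*

Let $\eta\in L^2(\pi)$ and $\theta_0=\int\eta\,d\pi$. For this example put
$$f=R(\eta-\theta_0),\qquad \psi=(I+K)^{-1}f,\qquad W_i=\psi_1(X_i)+\psi_2(Y_i),\qquad s_n=1. \tag{3.12}$$

**Theorem 3.3.** *In Example 2, under either design and for every $\eta\in L^2(\pi)$,*
$$\sqrt n\Big(\int\eta\,d\pi_n-\theta_0\Big)=\frac1{\sqrt n}\sum_iW_i+o_p(1).$$
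*In the independent design, the limit law is $N(0,\int\psi_1^2\,d\mu+\int\psi_2^2\,d\nu)$.*

*Proof.* Put $\zeta(x,y)=\eta(x,y)-\theta_0-\psi_1(x)-\psi_2(y)$, so that $R\zeta=0$. The marginals of $\pi_n$ are exactly $\mu_n$ and $\nu_n$. Hence
$$\int\eta\,d\pi_n-\theta_0-\frac1n\sum_iW_i=\int\zeta\,d\pi_n=\Pi_n\zeta+\langle z,R_n\zeta\rangle_n+\Pi_n(\zeta z_1z_2),$$
where $z_1z_2$ is the array $(a_i-1)(b_j-1)$. The first two terms are $o_p(n^{-1/2})$ by Lemma 3.2 and (3.1). The third is at most
$$\|z\|_\infty\,(\Pi_n\zeta^2)^{1/2}(1+\|r\|_\infty)^{1/2}\|z\|_n=o_p(n^{-1/2})$$
in absolute value. $\square$

## 4. Empirical Likelihood Ratios and Confidence Intervals for $\theta$

The $W_i$ are unknown, so we estimate them. For a trial value $\theta$, define a vector $\hat f=(\hat f_1,\hat f_2)$ as follows.

- In Example 1, $\hat f_{1i}=nm_i\,g(X_i,\theta)$ and $\hat f_2=0$.
- In Example 2, $\hat f$ lists the row and column averages of $\hat\rho_{ij}(\eta_{ij}-\theta)$.

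In both cases put
$$\hat\psi=(I+\hat K_n)^{-1}\hat f,\qquad W_{ni}(\theta)=\hat\psi_{1i}+\hat\psi_{2i}-\frac1n\sum_j\hat f_{2j}. \tag{4.1}$$
The inverse exists with probability tending to one, by (3.5). In Example 1, with the matrix $P_0=((\hat\rho_{ij}-1)/n)$, the vector of these values is
$$(I-P_0^\top)(I-P_0P_0^\top)^{-1}\hat f_1 .$$
The matrix does not depend on $\theta$, and no tuning parameter is involved.

**Theorem 4.1.** *The average of the $W_{ni}(\theta)$ equals $\int g(x,\theta)\,dF_n$ in Example 1 and $\int\eta\,d\pi_n-\theta$ in Example 2. In both examples,*
$$\frac1n\sum_i\{W_{ni}(\theta_0)-W_i\}^2=o_p(s_n^2). \tag{4.2}$$

*Proof.* The rows and columns of $\hat\rho-1$ sum to zero. Each component of $\hat K_n\hat\psi$ therefore has average zero, and $\hat\psi$ has the same two averages as $\hat f$. This proves the identities.

At $\theta=\theta_0$ we have $\|\hat f-f\|_n=o_p(s_n)$. In Example 1 this follows from (3.9). In Example 2 it follows from Lemma 3.2 and from (3.11) applied to the array $(a_ib_j-1)(\eta_{ij}-\theta_0)$. Now
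$$(I+\hat K_n)(\hat\psi-\psi)=(\hat f-f)+(f-\psi-K_n\psi)+(K_n-\hat K_n)\psi .$$
The second term is $o_p(s_n)$ by (3.10) or Lemma 3.1(c). The third is $o_p(s_n)$ by (3.5). Using (3.5) once more, $\|\hat\psi-\psi\|_n=o_p(s_n)$. The last term in (4.1) is zero in Example 1 and $o_p(1)$ in Example 2. $\square$

Define
$$l(\theta)=-2\log\sup\Big\{\prod_inp_i:\ p_i\ge0,\ \sum_ip_i=1,\ \sum_ip_iW_{ni}(\theta)=0\Big\}$$
and
$$T_n=\frac{\sum_iW_{ni}(\theta_0)}{\{\sum_iW_{ni}(\theta_0)^2\}^{1/2}}.$$
Say that $h$ is in the *domain of attraction of the normal law* (DAN) if $t\mapsto\int_{|h|\le t}h^2\,d\mu$ is slowly varying at infinity. This holds in particular under (1.3).

**Theorem 4.2.**

(i) *In Example 1, $T_n\to N(0,1)$ in distribution if and only if $h$ is in the DAN. In that case $l(\theta_0)\to\chi_1^2$ in distribution.*

(ii) *In Example 2, both limits hold whenever $EW_1^2>0$.*

Under these conditions, the set $\{\theta:\ l(\theta)\le c\}$ has asymptotic coverage $P(\chi^2_1\le c)$.

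The proof uses two published results on i.i.d. nondegenerate variables with sum $S_n$ and sum of squares $V_n^2$. First, $S_n/V_n\to N(0,1)$ if and only if the variables have mean zero and are in the DAN (Giné, Götze and Mason, 1997). Second, in that case the largest absolute summand is $o_p(V_n)$ (O'Brien, 1980).

*Proof of Theorem 4.2.* Let $S_n=\sum_iW_i$ and $V_n^2=\sum_iW_i^2$. In all cases $\sqrt n\,s_n=O_p(V_n)$. Theorems 3.2, 3.3 and 4.1 give
$$\sum_iW_{ni}^2=V_n^2(1+o_p(1)),\qquad T_n=(1+o_p(1))\{S_n/V_n+o_p(1)\}.$$
If $W_1$ has finite variance, then $T_n\to N(0,1)$. Otherwise we are in Example 1 with $W_i=h(X_i)$, and the first quoted result gives the stated equivalence.

Now assume the conditions for the normal limit. Put $x_i=W_{ni}/(\sum_jW_{nj}^2)^{1/2}$ and $x^*=\max_i|x_i|$. The second quoted result and (4.2) give $x^*=o_p(1)$.

If all $x_i$ were nonnegative, or all nonpositive, then $1=\sum_ix_i^2\le x^*|T_n|$. This event has probability tending to zero. Outside it, the Lagrange argument of Owen (2001) gives
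$$l(\theta_0)=2\sum_i\log(1+\lambda x_i),$$
where $1+\lambda x_i>0$ for all $i$ and $\sum_ix_i/(1+\lambda x_i)=0$. The last equation is equivalent to
$$T_n=\lambda\sum_i\frac{x_i^2}{1+\lambda x_i}.$$
Thus $|T_n|\ge|\lambda|/(1+|\lambda|x^*)$, so $\lambda=O_p(1)$. The same equation then gives $\lambda=T_n+o_p(1)$. Expanding the logarithm,
$$l(\theta_0)=2\lambda T_n-\lambda^2+O_p(|\lambda|^3x^*)=T_n^2+o_p(1).\qquad\square$$

**Remark 4.1.** Suppose that the uncorrected values $\hat f_{1i}$ are used in Example 1, under (1.3). Their sum is the same, but their mean square tends to $\|h\|^2$. The argument above then gives the limit $(\sigma^2/\|h\|^2)\chi^2_1$. By (3.7) the factor is at least one, so omitting the correction can only lower the asymptotic coverage.

**Remark 4.2.** We make no claim about individual functionals when (A1) fails. Theorem 3.1(ii) shows only that the scaling factors then lose the root-$n$ rate. The necessity statement in Theorem 4.2 concerns $T_n$, not $l(\theta_0)$.

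## 5. An Interval Sampling Model

Fix $0<\tau<1$. Let $U^*$ be uniform on $(0,1-\tau)$, let $V^*=U^*+\tau$, and let $F$ be the Beta$(\beta,\beta)$ law. Then
$$G(x)=\frac{\min(x,\,1-x,\,\tau,\,1-\tau)}{1-\tau},$$
which vanishes at both ends of the support. The positivity assumption therefore fails for every $\beta$.

Condition (A1) holds by Lemma 2.2(c). Condition (A2) holds because $(X,U)$ has a positive density on a connected open set of full probability. Take $\theta_0=1/2$, the mean, and let $\theta_n=\int x\,dF_n$. By Theorem 3.2(i), $\theta_n$ is consistent for every $\beta>0$. There are three regimes.

1. If $\beta>1$, then $\int dF/G<\infty$. The estimator $\theta_n$ is efficient, $\sqrt n(F_n-F)$ converges on the whole line, and the EL interval is asymptotically valid.

2. If $\beta=1$, then $\alpha=\tau$ and $\int_{|h|\le t}h^2\,d\mu\sim\frac12\tau(1-\tau)\log t$. The variance is infinite, but $h$ is in the DAN. By (3.8),
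$$\sqrt{n/\log n}\,(\theta_n-\tfrac12)\to N\big(0,\ \tau(1-\tau)/4\big).$$
The same EL interval remains valid, without knowledge of the rate.

3. If $\beta<1$, then $\int_{|h|\le t}h^2\,d\mu$ has order $t^{1-\beta}$. By Theorem 4.2, $T_n$ does not converge to $N(0,1)$.

## 6. Appendix

**Proof of Lemma 2.2.** By (2.3),
$$\|\rho\|^2=\iint\frac{w}{GL}\,dF\,dH,$$
where the integral is over $\{G>0,\ L>0\}$. This gives (b) at once.

On any set where $\max(G,L)\ge c$, we have $1/(GL)\le c^{-1}(1/G+1/L)$. The integrals of $w/G$ and $w/L$ are each at most one. Such a set therefore contributes at most $2/c$, which proves (a).

For (c), fix a point $t$ of the finite set and consider $D=\{(x,u,v):u\le x\le t\le v\}$. Suppose $(F\otimes H)(D)>0$. The function $G_t(x)=H\{u\le x,\ v\ge t\}$ is nondecreasing, and $\int_{x\le t}G_t\,dF>0$. Hence there is $s\le t$ with $G_t(s)>0$ and $F[s,t]>0$.

On $D$, if $x\ge s$ then $G(x)\ge G_t(s)$, while if $x<s$ then $L(u,v)\ge F[s,t]$. So $\max(G,L)$ is bounded below on $D$, and $D$ makes a finite contribution. The set $\{u\le t\le x\le v\}$ is treated symmetrically. Finitely many such sets carry $\pi$. $\square$

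**Preliminary bounds.** Call an array $Z_{n,N}$ *negligible* if $\lim_N\limsup_nP(|Z_{n,N}|>\epsilon)=0$ for all $\epsilon>0$. A sequence that is bounded, for each $N$, by $o_p(1)+Z_{n,N}$ is $o_p(1)$. This is the device used in Lemma 3.2 of He et al. (2012).

If $D_i$ are i.i.d. and integrable, then
$$\frac1{n^2}\sum_iD_i^2\le\frac{\max_i|D_i|}{n}\cdot\frac{\sum_i|D_i|}n=o_p(1). \tag{6.1}$$
Let $d\in L^2(\mu\otimes\nu)$ satisfy $E|d_{11}|<\infty$. Take expectations of the terms with $i\ne j$, and apply (6.1) to those with $i=j$. This gives
$$\frac1{n^2}\sum_{i,j}d_{ij}^2=A_n+o_p(1), \tag{6.2}$$
$$\sum_i\Big(\frac1n\sum_jd_{ij}-\int d(X_i,y)\,d\nu(y)\Big)^2\le2A_n'+o_p(1), \tag{6.3}$$
where $A_n,A_n'$ are nonnegative with expectations at most $\|d\|^2$. The analogue of (6.3) holds for columns.

Note that $E\rho_{11}$ equals $\|\rho\|^2$ in the paired design and $1$ in the independent design. It is therefore finite under (A1).

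**Proof of Lemma 3.1.** Write the singular value expansion as
$$k(x,y)=\sum_l\kappa_l\,e_l(x)\tilde e_l(y).$$
Here $0<\kappa_l\le\kappa$, and $(e_l)$ and $(\tilde e_l)$ are orthonormal sequences with mean zero. Let $k^N$ be the sum of the first $N$ terms, with associated operators $K^N$ and $K_n^N$. Put $r^N=K_n^N\mathbf 1$.

The remainder $d^N=k-k^N$ has zero integrals in each variable. It satisfies $E|d^N_{11}|<\infty$ and $\|d^N\|\to0$. By (6.2), (6.3) and Markov's inequality, the arrays
$$\Big(n^{-2}\sum_{i,j}(d^N_{ij})^2\Big)^{1/2},\qquad \|K_n-K_n^N\|,\qquad \sqrt n\,\|r-r^N\|_n \tag{6.4}$$
are negligible. The second is bounded by the first.

(a) For fixed $N$, the empirical Gram matrices of $(e_l)_{l\le N}$ and $(\tilde e_l)_{l\le N}$ converge to the identity. Hence $\|K_n^N\|\le\kappa+o_p(1)$, and (6.4) gives the first claim. The second claim follows from (6.2).

Square integrability gives $\max_i|e_l(X_i)|=o_p(\sqrt n)$, and similarly for $\tilde e_l$. The quantity $M_n$ computed from $k^N$ is therefore $o_p(\sqrt n)$. The one computed from $d^N$ is at most $\sqrt n$ times the first array in (6.4). This proves the third claim.

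(b) The bound on $\|r\|_n$ is (6.3) with $d=k$. The row entries of $r^N$ are $\sum_{l\le N}\kappa_le_l(X_i)\,\nu_n\tilde e_l$. They are uniformly $o_p(1)$, because $\nu_n\tilde e_l=O_p(n^{-1/2})$. The same holds for the column entries. Finally, $\|r-r^N\|_\infty\le\sqrt n\,\|r-r^N\|_n$, which is negligible.

(c) For fixed $N$, the law of large numbers gives $\|K_n^Nf-K^Nf\|_n=o_p(1)$. It also gives
$$\langle f,r^N\rangle_n=\sum_{l\le N}\kappa_l\{\mu_n(e_lf_1)\,\nu_n\tilde e_l+\nu_n(\tilde e_lf_2)\,\mu_ne_l\}=\langle K^Nf,\mathbf 1\rangle_n+o_p(n^{-1/2}).$$
By (6.4), the arrays $\|(K_n-K_n^N)f\|_n$ and $\sqrt n\langle f,r-r^N\rangle_n$ are negligible.

The components of $(K-K^N)f$ have mean zero, and their $L^2$ norms tend to zero. Hence $\|(K-K^N)f\|_n$ and $\sqrt n\langle(K-K^N)f,\mathbf 1\rangle_n$ are negligible too. This proves (c).

(d) Here $\|f\|_n\to\infty$ almost surely, while $\mu_n|h|=O_p(1)$. For every $A>0$,
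$$|\mu_n(e_lh)|\le A\,\mu_n|h|+\{\mu_n(e_l^2\,I[|e_l|>A])\}^{1/2}\|f\|_n .$$
Letting $n\to\infty$ and then $A\to\infty$ shows that $\mu_n(e_lh)=o_p(\|f\|_n)$. Both claims follow for $K_n^N$ and $r^N$, and (6.4) controls the remainders. $\square$

**Proof of Theorem 3.1(ii).** Let $\mathcal E$ be the event in question, and let $|\cdot|$ denote the Euclidean norm. On $\mathcal E$, all $|\log a_i|$ and $|\log b_j|$ are at most $M$. The row averages of $(\rho_{ij})$ are
$$\bar\rho_i=a_i^{-1}\sum_jP_{ij}b_j^{-1},\qquad P=\hat\rho/n .$$
A doubly stochastic matrix is a Euclidean contraction. So on $\mathcal E$ the vector $(\bar\rho_i-1)_i$ has norm at most $C=2Me^{2M}$.

Replace the pairs with index $j>n/2$ by independent copies $(X_j',Y_j')$. The vector $(\bar\rho_i)_{i\le n/2}$ changes by $\sum_{j>n/2}D_j$, where
$$D_j=n^{-1}\big(\rho(X_i,Y_j')-\rho(X_i,Y_j)\big)_{i\le n/2}.$$
The joint law of the $D_j$ is unchanged by independent random signs $\epsilon_j$. For fixed vectors, $E|\sum_j\epsilon_jD_j|^4\le3(\sum_j|D_j|^2)^2$. The Paley–Zygmund inequality therefore gives
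$$P\Big(\Big|\sum_jD_j\Big|^2\ge\tfrac12\sum_j|D_j|^2\Big)\ge\frac1{12}.$$

If (A1) fails, then $E\{\rho(X_1,Y_n')-\rho(X_1,Y_n)\}^2=2(\|\rho\|^2-1)=\infty$. Truncating this square and applying the law of large numbers for two-sample averages shows that $\sum_j|D_j|^2\to\infty$ in probability.

If $\mathcal E$ occurs for both samples, then $|\sum_jD_j|\le2C$. Hence $2P(\mathcal E^c)\ge1/12-o(1)$. $\square$

**Proof of Lemma 3.2.** The kernel $d=\rho^{1/2}\varphi$ satisfies $\|d\|^2=\int\varphi^2\,d\pi$. By the Cauchy–Schwarz inequality, $E|d_{11}|<\infty$ in both designs. So (6.2) gives $\Pi_n\varphi^2=O_p(1)$. It also shows that $\Pi_n(\varphi^2I[|\varphi|>N])$ is negligible.

For bounded $\varphi$, (6.3) with $d=\rho\varphi$ gives $\|R_n\varphi-R\varphi\|_n=o_p(1)$. The general case follows by truncation, using (3.11) for $R_n$ and Jensen's inequality for $R$.

Now let $R\varphi=0$ and put $J=\rho\varphi$. We must show that $\sum_{i,j}J_{ij}=o_p(n^{3/2})$. By (6.1), the diagonal terms satisfy
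$$\sum_i|J_{ii}|\le\Big(\sum_i\rho_{ii}\varphi_{ii}^2\Big)^{1/2}\Big(\sum_i\rho_{ii}\Big)^{1/2}=o_p(n)\,O_p(n^{1/2}).$$

For the other terms we use the familiar $4/3$-moment argument for degenerate $U$-statistics (see Giné and Zinn, 1992). The kernel $J$ has zero integrals in each variable. By Hölder's inequality,
$$\iint|J|^{4/3}\,d\mu\,d\nu\le\Big(\int\varphi^2\,d\pi\Big)^{2/3}\|\rho\|^{2/3}<\infty .$$
Truncate $J$ and centre it in both variables. This writes $J=J'+J''$, where both kernels have zero integrals in each variable, $J'$ is bounded, and $\|J''\|_{4/3}$ is as small as we please. The sum $\sum_{i\ne j}J'_{ij}$ has mean zero and variance $O(n^2)$, so it is $o_p(n^{3/2})$.

For martingale differences $Z_j$ and $1\le p\le2$, the inequality of von Bahr and Esseen (1965) states that $E|\sum_jZ_j|^p\le2\sum_jE|Z_j|^p$. Apply it first to $Z_j=\sum_{i<j}J''_{ij}$, and then to each $Z_j$ given $Y_j$. This yields
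$$E\Big|\sum_{i<j}J''_{ij}\Big|^{4/3}\le2n^2\|J''\|_{4/3}^{4/3}.$$
The same bound holds for $i>j$. Thus $n^{-3/2}\sum_{i\ne j}J''_{ij}$ is negligible as the truncation level grows, which completes the proof. $\square$
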